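\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\backslash}
\newcommand{\cl}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\RF}{\mathrm{RF}\,\M}
\newcommand{\RFP}{\mathrm{RF}_+\M}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\begin{document}

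\title[A short proof of the orbit closure theorem]{A short proof of the orbit closure theorem for hyperbolic manifolds with Fuchsian ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Oh proved analogues of Ratner's orbit closure theorem and of the topological Mozes--Shah theorem for the frame bundle of a convex cocompact hyperbolic $d$-manifold with Fuchsian ends. We give a short, self-contained proof. It uses neither Ratner's theorems nor any ergodicity result, and it covers closed manifolds at the same time. It rests on two observations:
\begin{enumerate}
\item the intervals that arise in linearization have uniformly bounded multiplicity, so self-intersections of the singular set can be ignored;
\item minimal sets exist, and two rescaling arguments determine them without any prior knowledge of closures of geodesic planes.
\end{enumerate}
\end{abstract}

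\maketitle
\tableofcontents

\section{Introduction}

Consider a discrete subgroup $\Gamma$ of a connected simple linear Lie group $G$, and the right action on $\Gamma\ba G$ of a connected subgroup generated by unipotent elements. If $\Gamma$ is a lattice, Ratner's theorem \cite{Ra} says that each orbit closure is itself an orbit of a closed subgroup. Several cases had been settled earlier by Margulis \cite{Ma}, Dani--Margulis \cite{DM1,DM2} and Shah \cite{Sh2}, with arguments based on minimal sets.

In infinite volume the answer depends on $\Gamma$. McMullen, Mohammadi and Oh \cite{MMO1,MMO2} showed that the rigidity survives for convex cocompact hyperbolic $3$-manifolds with Fuchsian ends, and Lee and Oh \cite{LO} extended this to all dimensions. The proof in \cite{LO} takes about a hundred pages, largely because an orbit may accumulate on closed orbits of intermediate subgroups. The purpose of this paper is to give a short proof.

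\subsection*{Manifolds with Fuchsian ends}
Let $d\ge2$ and $G=\SO^\circ(d,1)$. This group acts by isometries on $\HH^d=\R^{d-1}\times(0,\infty)$ and by M\"obius transformations on $\Sph^{d-1}=\R^{d-1}\cup\{\infty\}$. Let $\Gamma<G$ be discrete and torsion-free, with limit set $\Lambda$. The manifold $\M=\Gamma\ba\HH^d$ is \emph{convex cocompact} if its core $\Gamma\ba\hull\Lambda$ is compact.

\begin{definition}[\cite{KS,LO}]
A convex cocompact manifold $\M$ has \emph{Fuchsian ends} if its core is a $d$-dimensional manifold whose boundary is totally geodesic, possibly empty.
\end{definition}

We assume this throughout. The components of $\Sph^{d-1}-\Lambda$ are then open round balls. Since the core is compact, there is $\eta>0$ such that
\begin{equation}\label{sep}
d(\hull B,\hull B')\ge\eta\quad\text{for any two distinct components $B,B'$.}
\end{equation}

\subsection*{The orbit closure theorem}
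For $t\in\R^{d-1}$ and $s>0$, put $u_t(w)=w+t$ and $a_s(w)=sw$. Let $N=\{u_t\}$ and $A=\{a_s\}$. We identify connected closed subgroups of $N$ with linear subspaces of $\R^{d-1}$. Writing $[g]=\Gamma g$, set
\[
\RFP=\{[g]:g(\infty)\in\Lambda\},\qquad \RF=\{[g]:g(0),g(\infty)\in\Lambda\}.
\]
For a subspace $U\ne0$, let $H(U)\simeq\SO^\circ(\dim U+1,1)$ be the smallest closed simple subgroup containing $U$ and $A$. Let $\mathrm N(U)$ be the identity component of the normalizer of $U$, and put $F_{H(U)}=\RFP\cdot H(U)$.

Let $\mathcal L_U$ consist of the connected groups $L=H(W)C$, with $U\subset W$ and $C$ a closed subgroup of the centralizer of $H(W)$, for which there is $z\in\RFP$ such that
\begin{equation}\label{conv}
zL\text{ is closed and }\Stab_L(z)\text{ is Zariski dense in }L.
\end{equation}
Let $\mathcal Q_U$ consist of the $N$-conjugates of members of $\mathcal L_U$. A \emph{closed orbit} of one of these groups always means an orbit satisfying \eqref{conv}. This is the convention of \cite{LO}: it is made in Section~5 there, after the definition of $\mathcal L_U$, and is used in the proof of part (3) below.

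\begin{theorem}[Lee--Oh {\cite[Theorem 1.2]{LO}}]\label{main}
Let $\M$ be a convex cocompact hyperbolic $d$-manifold with Fuchsian ends, and $U\neq0$ a connected closed subgroup of $N$.
\begin{enumerate}
\item If $x\in\RF\cdot H(U)$, there is a closed orbit $xL$ with $L\in\mathcal L_U$ such that
\[\cl{xH(U)}=xL\cap F_{H(U)}.\]
\item If $x\in\RFP$, there is a closed orbit $xL$ with $L\in\mathcal Q_U$ such that
\[\cl{xU}=xL\cap\RFP.\]
\item Let $x_iL_i$ be closed orbits meeting $\RF$, with $x_i\in\RFP$ and $L_i\in\mathcal Q_U$. Suppose that whenever $y_0L_0$ is a closed orbit with $L_0\in\mathcal L_U$, $L_0\ne G$, and $D\subset\mathrm N(U)$ is compact, the inclusion $x_iL_i\subset y_0L_0D$ holds for only finitely many $i$. Then
\[\lim_{i\to\infty}\,(x_iL_i\cap\RFP)=\RFP,\]
that is, each non-empty open subset of $\RFP$ meets $x_iL_i$ for all large $i$.
\end{enumerate}
\end{theorem}

\subsection*{Periodic spheres}
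By a \emph{sphere} we mean a round sphere of dimension at least $1$ in $\Sph^{d-1}$, possibly $\Sph^{d-1}$ itself. The spheres through $\infty$ are the closures $\cl E=E\cup\{\infty\}$ of affine subspaces $E$.

\begin{definition}
A sphere $S$ is \emph{periodic} if $\#(S\cap\Lambda)\ge2$ and the family $\{\hull S':S'\in\Gamma S\}$ is locally finite in $\HH^d$. It is \emph{$U$-parallel} to $g\in G$ if
\[S=g(\cl{v+W})\quad\text{for a subspace $W\supset U$ and some $v\in W^\perp$.}\]
For $x=[g]\in\RFP$, let $n(x,U)$ be the least dimension of a periodic sphere that is $U$-parallel to $g$.
\end{definition}

Thus $\dim U\le n(x,U)\le d-1$, and $n(\cdot,U)$ is constant on $N$-orbits. To a periodic sphere $g\cl W$ we attach in \eqref{defL} a group $L(g,W)=H(W)C$, where $C$ records how the stabilizer of the sphere in $\Gamma$ rotates the normal directions. We deduce Theorem \ref{main} from the following explicit form of part (2).

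\begin{theorem}\label{explicit}
Let $x=[g]\in\RFP$, and let $g(\cl{v+W})$ be a periodic sphere of dimension $n(x,U)$ with $W\supset U$. Then
\[\cl{xU}=x\,u_vLu_v^{-1}\cap\RFP,\qquad\text{where }L=L(gu_v,W).\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item We know of no proof of Theorem \ref{main} in all dimensions other than that of \cite{LO}. The recent work of Miller \cite{Mi} and Oh \cite{Oh} on invariant measures and equidistribution for these manifolds takes results of \cite{LO} as input. For $d=3$, Kim and Lee \cite{KL} have extended the classification of horocycle closures to a class of manifolds with cusps.
\item Lee and Oh also describe the closures of geodesic planes lying entirely in an end. That statement is not part of Theorem \ref{main}, and we neither need nor reprove it.
\end{enumerate}
\end{remark}

\section{Outline of the proof}

We describe the four parts of the argument, their sources, and how they differ from \cite{LO}.

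\subsection*{Thick recurrence}
The key discovery of \cite{MMO1} is that, because of \eqref{sep}, a unipotent orbit starting in $\RF$ returns to $\RF$ at every scale. The same proof works for each member of an exhaustion of $\RFP$ by compact sets $K_r$. Any convergent sequence in $\RFP$ lies in one $K_r$, so we never have to move points into $\RF$. This removes the distinction between the interior and the boundary of $F_{H(U)}$ that runs through \cite{LO}.

\subsection*{Avoidance}
We use the linearization method of Dani--Margulis \cite{DM3} and Shah \cite{Sh1}, with the distance to a geodesic subspace in place of a linear representation. Time is measured by a Cantor measure on the set of returns. That such measures can replace Lebesgue measure in polynomial estimates is due to Kleinbock, Lindenstrauss and Weiss \cite{KLW}; avoidance results for them in finite volume appear in \cite[Section 9]{LMMS}.

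The usual difficulty is that an orbit may follow many translates of the same subspace at once. In \cite[Sections 6 and 7]{LO} it is handled by a graded analysis of self-intersections and a combinatorial search. We observe instead that a geodesic subspace which stays within a given distance of a sufficiently long horocyclic arc passes within distance $1$ of a specific point above the arc. The number of such translates is therefore bounded \emph{independently of the given distance}, and nothing more is needed.

\subsection*{Minimal sets}
Every closed invariant subset of $\RFP$ contains a minimal set $Y$ in the ordinary sense, so we can work with its stabilizer and avoid semigroups. In the manner of \cite{Ma,DM1}, the divergence of nearby orbits shows that $Y$ is invariant under a larger unipotent group or under a conjugate of $A$. In the second case we use $A$ to magnify two nearby spheres until they become parallel planes. Either this gives a larger unipotent group after all, or the spheres of $Y$ are isolated and hence periodic.

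At the corresponding point, \cite{LO} finds a singular point in $\cl{xU}$ by first classifying $H(U)$-orbit closures and then using the compact orbits over the boundary of the core. The magnification argument replaces both steps.

\subsection*{The induction}
Theorem \ref{explicit} is proved by one induction, on $n(x,U)$. To enlarge a closed orbit inside $\cl{xU}$ we follow \cite[Sections 15 and 17]{LO}, where unpublished notes of Shah are credited for the finite volume case: one produces far-away parallel copies of a closed orbit and takes a limit. Parts (1) and (3) of Theorem \ref{main} come afterwards as corollaries, the latter on the pattern of \cite{DM3,MSh}.

In \cite{LO} the three parts are proved by a simultaneous induction. That induction relies on the theorems of Ratner \cite{Ra} and Mozes--Shah \cite{MSh} for compact orbits, and on the ergodicity of the Burger--Roblin measure \cite{MO,MS}. We use none of these. Apart from textbook facts on Kleinian groups and Lie groups, the only result we quote is the following one, and it serves only to check Zariski density.

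\begin{theorem}[Di Scala--Olmos \cite{DO}]\label{irr}
For $k\ge2$, a connected Lie subgroup of $\SO^\circ(k,1)$ that acts irreducibly on $\R^{k+1}$ is equal to $\SO^\circ(k,1)$.
\end{theorem}

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{s:thick} treats return times, and Section \ref{s:per} periodic spheres.
\item Section \ref{s:avoid} proves the avoidance theorem.
\item Section \ref{s:min} describes minimal sets.
\item Section \ref{s:U} proves Theorem \ref{explicit} and parts (1) and (2) of Theorem \ref{main}.
\item Section \ref{s:eq} proves part (3).
\end{itemize}

\section{M\"obius transformations and thick return time}\label{s:thick}

\subsection*{Notation}
Let $o=(0,1)\in\HH^d$, so that $u_ta_s(o)=(t,s)$. A \emph{line} is a one-dimensional linear subspace of $\R^{d-1}$; we identify it isometrically with $\R$. For a subspace $W\ne0$, the stabilizer of $\cl W$ in $G$ has at most two components, and its identity component is
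\[H'(W)=H(W)\times\SO(W^\perp).\]
We have $H'(W)\cap N=W$. The group $H(W)$ is transitive on $\cl W$, and the stabilizer of $\infty$ in it is
\[P(W)=WA\,\SO(W).\]

Since $\M$ is convex cocompact, $\RF$ is compact, and the non-trivial elements of $\Gamma$ are loxodromic with translation lengths bounded away from $0$. A loxodromic element preserving a sphere has both fixed points on it. In a discrete group, two loxodromic elements with one common fixed point have both in common. If the group is non-elementary, its limit set is perfect and attracting fixed points are dense in it.

For $x=[g]$ put $\Lambda_x=g^{-1}\Lambda$. For $x\in\RFP$, let $\rho(x)$ be the Euclidean distance from $0$ to $\Lambda_x-\{\infty\}$. The function $\rho$ is continuous, $\rho(xu_t)$ is the distance from $t$ to $\Lambda_x-\{\infty\}$, and $\rho(xa_s)=\rho(x)/s$. For $r\ge0$, the set
\[K_r=\{x\in\RFP:\rho(x)\le r\}=\RF\cdot\{u_t:|t|\le r\}\]
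is compact. We have $K_0=\RF$, and every compact subset of $\RFP$ lies in some $K_r$.

If $x\in\RFP$, then $\infty\in\Lambda_x$. Hence each component of $\Sph^{d-1}-\Lambda_x$ is a Euclidean ball or half-space.

\subsection*{Thickness}
The next lemma and its proof come from \cite{MMO1} (see also \cite[Section 4]{LO}), where $r=0$.

\begin{lemma}\label{thick}
There is $\kappa>1$ with the following property. For every $r\ge0$, $x\in K_r$, line $U$ and $\lambda>0$, there is $t\in U$ with $\lambda\le|t|\le\kappa\lambda$ and $xu_t\in K_r$.
\end{lemma}

\begin{proof}
Consider the segments $\pm[\lambda,\kappa\lambda]\subset U$, and the two geodesics joining their respective endpoints. The distance between these geodesics depends only on $\kappa$, and tends to $0$ as $\kappa\to\infty$. Fix $\kappa$ so that it is less than $\eta$.

Suppose that all points of both segments are at distance greater than $r$ from $\Lambda_x$. Each segment then lies in a component of $\Sph^{d-1}-\Lambda_x$, and by \eqref{sep} it is the same component $B$ for both. The points of $B$ at distance greater than $r$ from $\partial B$ form a convex set. This set contains $\pm\lambda$, hence $0$, which contradicts $\rho(x)\le r$.
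\end{proof}

\subsection*{A Cantor measure on the return times}
Fix a line $U$, a point $x\in K_r$ and $\lambda>0$. Let $\mathsf T=\{t\in U:xu_t\in K_r\}$ and $\theta=1/(8\kappa)$. We build a binary tree of closed intervals centered at points of $\mathsf T$, with root $[-\lambda,\lambda]$. If $I$ has center $t$ and radius $\ell$, Lemma \ref{thick} applied to $xu_t$ gives $t'\in\mathsf T$ with $4\theta\ell\le|t'-t|\le\ell/2$. The children of $I$ are the intervals of radius $\theta\ell$ centered at $t$ and $t'$.

The children lie in $I$, and the descendants of $I$ that are $j$ generations below it are at mutual distance at least $\theta^j|I|$. Let $\nu=\nu_{x,\lambda}$ be the probability measure giving mass $2^{-j}$ to each interval of generation $j$. Its support is a Cantor set contained in $\mathsf T\cap[-\lambda,\lambda]$.

\begin{lemma}\label{good}
For each $\e>0$ there is $\delta(\e)\in(0,1)$, depending only on $\e$ and $\kappa$, such that for every interval $I$ of the tree and every polynomial $f\ne0$ of degree at most $4$,
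\[\nu\{t\in I:|f(t)|\le\delta(\e)\max_I|f|\}\le\e\,\nu(I).\]
\end{lemma}

\begin{proof}
Choose $j\ge1$ with $4\cdot2^{-j}\le\e$, and put $\delta(\e)=\theta^{4j}/6$. Suppose the set met five of the descendants $j$ generations below $I$. Lagrange interpolation at five of its points, one in each, would give $\max_I|f|\le5\theta^{-4j}\delta(\e)\max_I|f|$, which is false. So it meets at most four.
\end{proof}

\subsection*{Two consequences}

\begin{lemma}\label{uncount}
Let $S$ be a sphere with $\#(S\cap\Lambda)\ge2$, and let $S_1,S_2,\dots$ be countably many spheres, none containing $S$. Then $(S\cap\Lambda)-\bigcup_jS_j$ is uncountable.
\end{lemma}

\begin{proof}
Write $S=g\cl W$ with $[g]\in\RF$. For each $j$, the lines $U\subset W$ with $g\cl U\subset S_j$ lie in a proper subspace of $W$. So there is a line $U\subset W$ for which the circle $g\cl U$ meets each $S_j$ in at most two points. By the construction above with $r=0$, this circle contains a Cantor subset of $\Lambda$.
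\end{proof}

A non-empty closed $W$-invariant set is \emph{$W$-minimal} if all $W$-orbits in it are dense in it.

\begin{lemma}\label{exist}
Let $W\ne0$ be a subspace. Every non-empty closed $W$-invariant set $X\subset\RFP$ contains a $W$-minimal set. If a $W$-minimal set meets $\RF$, then so does each $W$-orbit in it.
\end{lemma}

\begin{proof}
Suppose that $x\in\RFP$ and that $xW$ misses $\RF$. Then $W$ lies in a component of $\Sph^{d-1}-\Lambda_x$, which must be a half-space with boundary parallel to $W$. So $\rho$ is a positive constant on $\cl{xW}$. This proves the second assertion, and shows that $\cl{xW}$ is compact.

If $X$ contains such an orbit, apply Zorn's lemma in $\cl{xW}$. Otherwise every non-empty closed invariant subset of $X$ meets the compact set $\RF$, and Zorn's lemma applies in $X$.
\end{proof}

\section{Periodic spheres and closed orbits}\label{s:per}

Most of the statements here have counterparts in \cite[Sections 4, 5 and 13]{LO}; we give direct proofs. Let $\Gamma_S$ denote the stabilizer of $S$ in $\Gamma$.

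\begin{lemma}\label{common}
Let $S_1,S_2$ be periodic spheres and $\xi\in S_1\cap S_2\cap\Lambda$. Then $\xi$ is a limit point of $\Gamma_{S_1}\cap\Gamma_{S_2}$. In particular, $\#(S_1\cap S_2)\ge2$.
\end{lemma}

\begin{proof}
Choose $g$ with $g(\infty)=\xi$. The points $ga_j(o)$, $j\in\mathbb N$, tend to $\xi$ and stay within bounded distance of both hulls. Since $\rho([g]a_j)$ is bounded, there are $\gamma_j\in\Gamma$ with $\gamma_j^{-1}ga_j(o)$ bounded. By local finiteness, the pair $(\gamma_j^{-1}S_1,\gamma_j^{-1}S_2)$ is constant along a subsequence $j_1,j_2,\dots$. The elements $\gamma_{j_i}\gamma_{j_1}^{-1}$ preserve both spheres, and $\gamma_{j_i}\gamma_{j_1}^{-1}(o)\to\xi$. Any non-trivial one has two fixed points in $S_1\cap S_2$.
\end{proof}

\begin{corollary}\label{count}
If $S$ is periodic, the limit set of $\Gamma_S$ is $S\cap\Lambda$. This set is infinite and lies in no smaller sphere. There are only countably many periodic spheres.
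\end{corollary}

\begin{proof}
The first two assertions follow from Lemma \ref{common} with $S_1=S_2$ and from Lemma \ref{uncount}. Hence $S$ is the smallest sphere containing some finite set of fixed points of non-trivial elements of $\Gamma$. There are countably many such sets.
\end{proof}

\begin{corollary}\label{line}
Let $g\in G$ and let $W\ne0$ be a subspace. There is a line $U'\subset W$ such that every periodic sphere $U'$-parallel to $g$ is $W$-parallel to $g$. For a given line $U\subset W$, there is $m\in\SO(W)$ such that every periodic sphere $U$-parallel to $gm$ is $W$-parallel to $gm$.
\end{corollary}

\begin{proof}
Each periodic sphere that is not $W$-parallel to $g$ excludes only the lines in a proper subspace of $W$. So $U'$ exists by countability. For the second assertion, choose $m$ with $mU=U'$.
\end{proof}

\subsection*{The group of a periodic sphere}
Let $S=g\cl W$ be periodic. Let $\pi_1,\pi_2$ be the projections of $H'(W)$ onto $H(W)$ and $\SO(W^\perp)$. Define
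\begin{equation}\label{defL}
L(g,W)=H(W)C,\qquad C=\Big(\cl{\pi_2(g^{-1}\Gamma g\cap H'(W))}\Big)^\circ.
\end{equation}
A compact Lie group has finitely many components. Therefore the group $\Delta=g^{-1}\Gamma g\cap L(g,W)$ has finite index in $g^{-1}\Gamma_Sg$, and $\pi_2(\Delta)$ is dense in $C$. By Corollary \ref{count}, the limit set of $\Delta$ is $\Lambda'=\cl W\cap g^{-1}\Lambda$.

\begin{proposition}\label{closed}
Let $x=[g]\in\RFP$, let $S=g\cl W$ be periodic, and let $L=L(g,W)$. Then:
\begin{enumerate}
\item $xL$ is a closed subset of $\Gamma\ba G$;
\item $\Delta=\Stab_L(x)$ is Zariski dense in $L$, so that $L\in\mathcal L_W$;
\item every $P(W)$-orbit in $xL\cap\RFP$ is dense in $xL\cap\RFP$.
\end{enumerate}
\end{proposition}

Part (3) is an easy case of the results of \cite{GR,BQ} on compact extensions of limit sets.

\begin{proof}
(1) Let $\gamma_ig\ell_i$ converge, with $\gamma_i\in\Gamma$ and $\ell_i\in L$. The hull of $\gamma_iS$ contains $\gamma_ig\ell_i(o)$, so $\gamma_iS$ takes finitely many values. Along a subsequence, the $\gamma_i$ therefore lie in one coset $\gamma g\Delta g^{-1}$. The limit then lies in the closed set $\gamma gL$.

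(2) Let $J\subset H'(W)$ be the identity component of the Zariski closure of $\Delta$. The group $J\cap\Delta$ has finite index in $\Delta$, so its limit set is $\Lambda'$. By Corollary \ref{count}, it fixes no point of $\cl W$ and preserves no proper geodesic subspace of $\hull\cl W$. This means that $\pi_1(J\cap\Delta)$ is irreducible, and Theorem \ref{irr} gives $\pi_1(J)=H(W)$.

It follows that $\Lie J\cap\Lie H(W)$ is an ideal of the simple algebra $\Lie H(W)$. If it were zero, $\Lie J$ would embed in $\mathfrak{so}(W^\perp)$ and could not have the non-compact quotient $\Lie H(W)$. Hence $J\supset H(W)$. So the closed group $J$ contains $\pi_2(J\cap\Delta)$, which is dense in the connected group $C$. Thus $J\supset L$.

(3) The map $\ell\mapsto(\ell(\infty),\pi_2(\ell))$ identifies $L/P(W)$ with $\cl W\times C$. We must show that a non-empty closed $\Delta$-invariant set $E\subset\Lambda'\times C$ is all of $\Lambda'\times C$.

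Let $(\xi,c)\in E$. Let $\gamma\in\Delta-\{e\}$ have attracting point $\gamma^+$ and repelling point different from $\xi$. Choose $j_i\to\infty$ with $\pi_2(\gamma)^{j_i}\to e$. Then $\gamma^{j_i}(\xi,c)\to(\gamma^+,c)$. All attracting points but at most one arise in this way, so $\Lambda'\times\{c\}\subset E$. Thus $E=\Lambda'\times E_0$, where $E_0$ is closed and $\pi_2(\Delta)$-invariant. Hence $E_0=C$.
\end{proof}

\section{Avoidance of periodic spheres}\label{s:avoid}

\subsection*{Linearization}
For $g\in G$ and a sphere $S$, define
\[f_{g,S}(t)=\sinh^2d\big(gu_t(o),\hull S\big),\qquad t\in\R^{d-1}.\]
In the hyperboloid model for the form $2x_1x_{d+1}+x_2^2+\dots+x_d^2$, the point $(t,s)\in\HH^d$ is the vector $s^{-1}\big(-\tfrac12(|t|^2+s^2),\,t,\,1\big)$. The hyperbolic sine of its distance to $\hull g^{-1}S$ is the length of its projection to the orthogonal complement $E$ of the span of $\hull g^{-1}S$. The space $E$ is Euclidean. So there are $\alpha,\chi\in E$ and a linear map $\beta:\R^{d-1}\to E$ such that
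\begin{equation}\label{dist}
\sinh d\big(gu_ta_s(o),\hull S\big)=s^{-1}\big|(|t|^2+s^2)\alpha+\beta(t)+\chi\big|.
\end{equation}
The sphere $g^{-1}S$ has equation $|t|^2\alpha+\beta(t)+\chi=0$, and it contains $\infty$ exactly when $\alpha=0$.

For the rest of this section, fix a line $U$ and restrict $f_{g,S}$ to $U=\R$. By \eqref{dist}, it is a non-negative polynomial of degree at most $4$, whose coefficients depend continuously on $g$. It is constant exactly when $\alpha=0$ and $\beta(U)=0$. That is,
\begin{equation}\label{const}
f_{g,S}\text{ is constant}\iff S\text{ is $U$-parallel to }g.
\end{equation}
If $S=g(\cl{v+W})$ with $W\supset U$ and $v\in W^\perp$, the constant is $|v|^2$.

\begin{lemma}\label{limit}
Let $S$ be periodic, $S_i\in\Gamma S$, and $g_i\to g$. Suppose that $f_{g_i,S_i}\le R$ on intervals $I_i\ni0$ with $|I_i|\to\infty$. Then, along a subsequence, $S_i$ is a fixed sphere $S'$. This sphere is $U$-parallel to $g$, and $f_{g,S'}=\lim f_{g_i,S_i}(0)$.
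\end{lemma}

\begin{proof}
The bound at $0$ and local finiteness leave finitely many possibilities for $S_i$. The limit polynomial $f_{g,S'}$ is bounded on a half-line, hence constant.
\end{proof}

For a periodic sphere $S$ and $R,\lambda>0$, define the open set
\[\cO(S,R,\lambda)=\{[g]:f_{g,S'}<R\text{ on }[-\lambda,\lambda]\text{ for some }S'\in\Gamma S\}.\]

\begin{proposition}\label{estimate}
Let $S$ be periodic, $r\ge0$, $R\ge1$ and $\e>0$. There are $R',\lambda'>0$ such that for all $\lambda>0$ and all $x\in K_r-\cO(S,R',\lambda)$,
\[\nu_{x,\lambda}\{t:xu_t\in\cO(S,R,\lambda')\}\le\e.\]
\end{proposition}

\begin{proof}
By local finiteness and the compactness of $K_r$, there is $m\ge1$ such that
\begin{equation}\label{mult}
\#\{S'\in\Gamma S:\sinh d(h(o),\hull S')\le1\}\le m\quad\text{whenever }[h]\in K_r.
\end{equation}
Put
\[R'=R/\delta(\e/2m),\qquad s=3\sqrt{R'},\qquad\lambda'=2s/\theta.\]
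Write $x=[g]$, $\nu=\nu_{x,\lambda}$ and $f_{S'}=f_{g,S'}$. For $S'\in\Gamma S$, call $(S',I)$ a \emph{marked pair} if $I$ is maximal among the intervals of the tree on which $f_{S'}<R'$, and $|I|\ge2s$. By the hypothesis on $x$, no $f_{S'}$ is less than $R'$ on the whole root.

\smallskip\noindent\textbf{Covering.}
Let $t\in\supp\nu$ and $xu_t\in\cO(S,R,\lambda')$. Then some $f_{S'}$ is less than $R$ on $[t-\lambda',t+\lambda']$. Consider the largest interval of the tree that contains $t$ and has length at most $\lambda'$. On it $f_{S'}<R$, so it is not the root, and its length exceeds $\theta\lambda'=2s$. Hence there is a marked pair $(S',I)$ with $t\in I$ and $f_{S'}(t)<R$.

\smallskip\noindent\textbf{One pair.}
If $(S',I)$ is marked, the maximum of $f_{S'}$ on the parent of $I$ is at least $R'$. The parent has measure $2\nu(I)$, so Lemma \ref{good} gives
\begin{equation}\label{onepair}
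\nu\{t\in I:f_{S'}(t)<R\}\le\frac{\e}{m}\,\nu(I).
\end{equation}

\smallskip\noindent\textbf{Multiplicity.}
Let $(S',I)$ be marked and $t\in I\cap\supp\nu$. By \eqref{dist}, $f_{S'}=|\phi|^2$ for a vector-valued quadratic polynomial $\phi$ whose coefficient of $t^2$ is $\alpha$. We have $|\phi|<\sqrt{R'}$ on $I$. If $c$ is the center of $I$, then
\[2s^2|\alpha|=|\phi(c+s)-2\phi(c)+\phi(c-s)|\le4\sqrt{R'}.\]
Using \eqref{dist} again,
\[\sinh d\big(gu_ta_s(o),\hull S'\big)=s^{-1}|\phi(t)+(s^2-1)\alpha|\le3\sqrt{R'}/s=1.\]
Since $xu_t\in K_r$ and $s\ge1$, we have $xu_ta_s\in K_r$. So for a given $t$, \eqref{mult} leaves at most $m$ choices of $S'$. Each determines $I$, because distinct maximal intervals are disjoint.

Thus $\sum\nu(I)\le m$, the sum being over all marked pairs. Summing \eqref{onepair} completes the proof.
\end{proof}

Put $\delta_0=\delta(1/2)$.

\begin{theorem}[Avoidance]\label{avoid}
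Let $\mathscr S$ be a $\Gamma$-invariant collection of periodic spheres, let $x_i\in K_r$, and let $\lambda_i>0$. Suppose that for each $S\in\mathscr S$ and $R>0$, we have $x_i\notin\cO(S,R,\lambda_i)$ for all large $i$. Then, along a subsequence, there are $t_i\in[-\lambda_i,\lambda_i]$ such that $x_iu_{t_i}$ converges to a point $[g]\in K_r$ and no member of $\mathscr S$ is $U$-parallel to $g$.

Given non-zero polynomials $f_i$ of degree at most $4$, one can also arrange that
\[|f_i(t_i)|\ge\delta_0\max_{[-\lambda_i,\lambda_i]}|f_i|.\]
\end{theorem}

\begin{proof}
Enumerate $\mathscr S\times\mathbb N$ as $(S_j,R_j)$, $j\ge1$. Apply Proposition \ref{estimate} to $(S_j,R_j)$ with $\e=2^{-j-2}$ to get $R_j'$ and $\lambda_j'$, and put $\cO_j=\cO(S_j,R_j,\lambda'_j)$. Fix $J$. For large $i$, the set of $t$ with $x_iu_t\in\cO_1\cup\dots\cup\cO_J$ has $\nu_{x_i,\lambda_i}$-measure at most $1/4$. The set where the inequality for $f_i$ fails has measure at most $1/2$. Choose $t_i\in\supp\nu_{x_i,\lambda_i}$ outside both sets, letting $J$ tend to infinity slowly with $i$.

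A subsequence of $x_iu_{t_i}$ converges to some $[g]\in K_r$, which lies in none of the open sets $\cO_j$. If $S\in\mathscr S$ were $U$-parallel to $g$, then by \eqref{const} we would have $[g]\in\cO_j$ whenever $S_j=S$ and $R_j>f_{g,S}(0)$.
\end{proof}

\section{Minimal sets}\label{s:min}

\begin{theorem}\label{minimal}
Let $W\ne0$ be a subspace and $Y\subset\RFP$ a $W$-minimal set. Suppose that $Y$ is not invariant under any larger connected subgroup of $N$. Then there is $v\in W^\perp$ such that
\begin{enumerate}
\item $Yu_v$ is $P(W)$-invariant;
\item $g\cl W$ is periodic for every $[g]\in Yu_v$.
\end{enumerate}
\end{theorem}

Let $G_Y=\{h\in G:Yh=Y\}$, a closed subgroup of $G$. By hypothesis, $G_Y\cap W^\perp$ contains no line, so
\begin{equation}\label{discrete}
G_Y\cap W^\perp\text{ is discrete.}
\end{equation}
If $h$ normalizes $W$, then $Yh$ is also $W$-minimal. Hence
\begin{equation}\label{meet}
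h\text{ normalizes $W$ and }Y\cap Yh\ne\emptyset\ \Longrightarrow\ h\in G_Y.
\end{equation}

\begin{proof}[Proof of (1)]
\textbf{Step 1: Close returns.}
Fix $y=[g]\in Y$. The accumulation points of $yu_t$ as $t\to\infty$ in $W$ form a closed $W$-invariant set. It is non-empty by Lemma \ref{thick}, so it equals $Y$. Hence $yu_{w_i}=yh_i$ for some $w_i\to\infty$ in $W$ and $h_i\to e$ in $G$. Fix $r$ with $yh_i\in K_r$ for all $i$.

For large $i$ we have $h_i(\infty)\ne\infty$. Otherwise infinitely many of the non-trivial elements $u_{w_i}h_i^{-1}$ of $g^{-1}\Gamma g$ would be Euclidean similarities with ratios tending to $1$, and their translation lengths would tend to $0$.

Let $p_i=h_i^{-1}(\infty)$ and $\lambda_i=|p_i|$, so that $\lambda_i\to\infty$. We may assume that $p_i/\lambda_i$ converges to a unit vector $p$. For $b\ne0$, the element of $G$ that fixes $0$ with identity derivative and sends $b$ to $\infty$ is
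\[\sigma_b(w)=\frac{|b|^2w-|w|^2b}{|w-b|^2}.\]
Since $h_i\sigma_{p_i}^{-1}$ fixes $\infty$, we have
\[h_i(w)=c_i+D_i\sigma_{p_i}(w),\qquad c_i=h_i(0)\to0,\quad D_i=h_i'(0)\to\mathrm{Id}.\]
Let $\pr$ be the orthogonal projection onto $W^\perp$. For $t\in W$,
\begin{equation}\label{qi}
\pr h_i(t)=\frac{\lambda_i^2\,q_i(t)}{|t-p_i|^2},\qquad
q_i(t)=\pr\Big(\frac{|t-p_i|^2}{\lambda_i^2}\,c_i+D_it-\frac{|t|^2}{\lambda_i^2}\,D_ip_i\Big).
\end{equation}
The maps $q_i:W\to W^\perp$ are polynomials of degree at most $2$ whose coefficients tend to $0$.

\smallskip\noindent\textbf{Step 2: Drift.}
Suppose that, along a subsequence, $t_i\in W$ satisfy
\[yh_iu_{t_i}\in K_r,\qquad t_i/\lambda_i\to\tau\text{ with }|\tau|<1,\qquad\pr h_i(t_i)\to v.\]
We claim that
\begin{equation}\label{drift}
Y\cap Yu_v\sigma_p'(\tau)\ne\emptyset,
\end{equation}
where the derivative $\sigma'_p(\tau)$, a linear similarity, is regarded as an element of $G$.

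The identity $\sigma_{\lambda b}(\lambda w)=\lambda\sigma_b(w)$ shows that $h_i(t_i+w)-h_i(t_i)\to\sigma_p'(\tau)w$, locally uniformly in $w$. If $t_i'$ is the $W$-component of $h_i(t_i)$, it follows that $u_{t'_i}^{-1}h_iu_{t_i}\to u_v\sigma'_p(\tau)$. Now
\[yh_iu_{t_i}=yu_{t_i'}\cdot u_{t_i'}^{-1}h_iu_{t_i}.\]
The left side lies in the compact set $Y\cap K_r$, and $yu_{t'_i}\in Y$. Passing to a limit gives \eqref{drift}.

\smallskip\noindent\textbf{Step 3: The polynomials $q_i(\lambda_i\,\cdot)$ are bounded.}
Suppose instead that $\max_{|t|\le\lambda_i}|q_i(t)|\to\infty$ along a subsequence. Choose $\mu_i$ with $\max_{|t|\le\mu_i}|q_i(t)|=1$. Since the degrees are bounded, $\mu_i/\lambda_i\to0$. We may assume that $q_i(\mu_i\,\cdot)$ converges to a polynomial $q\ne0$, and $q(0)=0$. Choose a line in $W$ on which $q$ does not vanish identically.

For any $\e>0$, Lemma \ref{thick} gives $t_i$ on this line with $\e\mu_i\le|t_i|\le\kappa\e\mu_i$ and $yh_iu_{t_i}\in K_r$. Along a subsequence, $t_i/\mu_i\to\zeta$ with $\e\le|\zeta|\le\kappa\e$. Then $t_i/\lambda_i\to0$, and $\pr h_i(t_i)\to q(\zeta)$ by \eqref{qi}. So $u_{q(\zeta)}\in G_Y$ by \eqref{drift} and \eqref{meet}. For small $\e$, the vector $q(\zeta)$ is non-zero and arbitrarily small. This contradicts \eqref{discrete}.

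\smallskip\noindent\textbf{Step 4: Dilations and rotations.}
By Step 3, we may assume that $q_i(\lambda_i\,\cdot)$ converges to a polynomial $q$, and $q(0)=0$. The quadratic part of $q_i(\lambda_i\tau)$ is $|\tau|^2\pr(c_i-D_ip_i)$. It is bounded, and dividing by $\lambda_i$ gives $\pr p=0$. So $p\in W$. For $\tau\in W$ with $|\tau|<1$, the similarity $\sigma'_p(\tau)$ therefore acts on $W^\perp$ as the scalar $|\tau-p|^{-2}$, and so lies in $A\,\SO(W)$. Thus
\[\psi(\tau)=u_{q(\tau)/|\tau-p|^2}\,\sigma_p'(\tau)\]
is a smooth map from the open unit ball of $W$ to the normalizer of $W$, with $\psi(0)=e$.

Apply Lemma \ref{thick} at the scales $\e\lambda_i$, as in Step 3. By \eqref{drift} and \eqref{meet}, every line in $W$ contains arbitrarily small $\tau\ne0$ with $\psi(\tau)\in G_Y$. Hence $d\psi_0(W)\subset\Lie G_Y$. From the expansion $\sigma_p(w)=w+2\langle p,w\rangle w-|w|^2p+O(|w|^3)$, we find that $d\psi_0(\tau)$ is the vector field
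\[X_\tau(w)=b(\tau)+2\langle p,\tau\rangle w+2\big(\langle p,w\rangle\tau-\langle\tau,w\rangle p\big),\quad\text{with }b(\tau)\in W^\perp.\]
In particular $X_p(w)=2(w-v)$, where $v=-b(p)/2\in W^\perp$. So $G_Y$ contains $u_vAu_v^{-1}$.

Replace $Y$ by $Yu_v$. This changes only the terms $b(\tau)\in W^\perp$, and now $A\subset G_Y$. Taking the bracket of $X_\tau$ with the generator of $A$ shows that the constant field $b(\tau)$ lies in $\Lie G_Y$. So $b(\tau)=0$ by \eqref{discrete}. For $\tau\perp p$, the field $X_\tau$ is then an infinitesimal rotation in the plane of $p$ and $\tau$. These rotations generate $\mathfrak{so}(W)$, and hence $P(W)\subset G_Y$.
\end{proof}

\begin{proof}[Proof of (2)]
We continue to write $Y$ for $Yu_v$, so that $Y$ is $A$-invariant. For $y\in Y$ we have $\rho(ya_s)\to0$ as $s\to\infty$, so $Y$ meets $\RF$. By Lemma \ref{exist}, every $W$-orbit in $Y$ meets $\RF$. Thus $\#(g\cl W\cap\Lambda)\ge2$ for all $[g]\in Y$. We claim that
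\begin{equation}\label{isol}
y\in Y,\ yh_i\in Y,\ h_i\to e\ \Longrightarrow\ h_i\cl W=\cl W\text{ for all large }i.
\end{equation}

If not, we may assume that $h_i\cl W\ne\cl W$ for all $i$. By Lemma \ref{uncount}, there is $t\in W\cap\Lambda_y$ lying on none of the spheres $h_i\cl W$. Replacing $y$ by $yu_t$ and $h_i$ by $u_t^{-1}h_iu_t$, we may assume that
\[y\in\RF\quad\text{and}\quad0\notin h_i\cl W.\]
Since $W$ is transverse to $W^\perp$, there are $w_i\to0$ in $W$ with $h_i(w_i)\in W^\perp$. Replace $h_i$ by $h_iu_{w_i}$. Then $v_i=h_i(0)$ is a non-zero vector of $W^\perp$ tending to $0$. We may assume that $v_i/|v_i|$ converges to a unit vector $\omega\in W^\perp$.

Fix $\e>0$ and put $s_i=|v_i|/\e$. Then
\[a_{s_i}^{-1}h_ia_{s_i}(w)=s_i^{-1}h_i(s_iw)\longrightarrow w+\e\omega.\]
The points $ya_{s_i}$ lie in the compact set $Y\cap\RF$, and
\[ya_{s_i}\cdot a_{s_i}^{-1}h_ia_{s_i}=yh_ia_{s_i}\in Y.\]
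So $Y\cap Yu_{\e\omega}\ne\emptyset$, and $u_{\e\omega}\in G_Y$ by \eqref{meet}. As $\e$ is arbitrary, this contradicts \eqref{discrete} and proves \eqref{isol}.

Now let $[g]\in Y$ and $S=g\cl W$. Suppose that the hulls of infinitely many distinct spheres $\gamma_iS$ meet a compact set. Since $\hull S=gWA(o)$, there are $g_i\in\gamma_igWA$ with $g_i(o)$ bounded. We may assume that $g_i\to g_\infty$. The points $[g_i]$ and $[g_\infty]$ lie in $Y$. By \eqref{isol}, $\gamma_iS=g_i\cl W=g_\infty\cl W$ for all large $i$, a contradiction.
\end{proof}

\section{$U$-orbit closures and $H(U)$-orbit closures}\label{s:U}

\subsection*{Proof of Theorem \ref{explicit}}
We use induction on $n=n(x,U)=\dim W$. Replacing $g$ by $gu_v$, we may assume that $v=0$. The set $Z=xL\cap\RFP$ contains $xU$ and is closed by Proposition \ref{closed}. It remains to show that $Z\subset\cl{xU}$. By Corollary \ref{line}, we may replace $U$ by a line in it without changing $n(x,U)$. So let $U$ be a line, and put $X=\cl{xU}$.

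\smallskip\noindent\textbf{Step 1: Find a periodic sphere.}
Let $V\supset U$ be a subspace of the largest dimension $k$ such that $X$ contains a $V$-orbit. By Lemma \ref{exist}, the closure of this orbit contains a $V$-minimal set $Y$. By the maximality of $k$, Theorem \ref{minimal} applies to $Y$. So there is $v_0\in V^\perp$ such that $Y$ is invariant under $u_{v_0}P(V)u_{v_0}^{-1}$, and $g'(\cl{v_0+V})$ is periodic for all $[g']\in Y$.

Since $Y\subset xL$ and $\Gamma$ is countable, the connected group $u_{v_0}P(V)u_{v_0}^{-1}$ is covered by countably many cosets of $L$. It therefore lies in $L$ and preserves $\cl W$. This forces $V\subset W$ and $v_0\in W$.

If $k=n$, then $V=W$ and $v_0=0$. Proposition \ref{closed}(3) gives $Y=Z$, and we are done. This covers the base case $n=1$. We now suppose that $k<n$ and derive a contradiction.

\smallskip\noindent\textbf{Step 2: Move away from it.}
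The group $\SO(V)$ commutes with $u_{v_0}$, so it preserves $Y$. By Corollary \ref{line}, there is $y=[g']\in Y$ with
\[n(y,U)=n(y,V)=k.\]
Let $S_0=g'(\cl{v_0+V})$. Choose $g_i\to g'$ with $x_i=[g_i]\in xU$, and choose $r$ with $x_i\in K_r$ for all $i$. The polynomials $f_i=f_{g_i,S_0}$ on $U$ converge to the constant $|v_0|^2$. None of them is constant, by \eqref{const}, because $n(x_i,U)=n>k$.

Fix $R>|v_0|^2$. For large $i$, choose $\lambda_i$ with $\max_{[-\lambda_i,\lambda_i]}f_i=R$. Then $\lambda_i\to\infty$. Let $\mathscr S$ be the collection of periodic spheres of dimension less than $k$. None of them is $U$-parallel to $g'$, so the hypothesis of Theorem \ref{avoid} holds by Lemma \ref{limit}. Along a subsequence, we obtain $t_i\in[-\lambda_i,\lambda_i]$ with
\[f_i(t_i)\ge\delta_0R,\qquad x_iu_{t_i}\to z_R\in X\cap K_r,\qquad n(z_R,U)\ge k.\]
Write $z_R=[g_R]$ and choose $\gamma_i\in\Gamma$ with $\gamma_ig_iu_{t_i}\to g_R$. Apply Lemma \ref{limit} to these elements, the spheres $\gamma_iS_0$ and the intervals $[-\lambda_i-t_i,\lambda_i-t_i]$. It gives a translate of $S_0$ of the form
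\[g_R(\cl{v_R+V_R}),\qquad U\subset V_R,\quad\dim V_R=k,\quad v_R\in V_R^\perp,\quad|v_R|^2\ge\delta_0R.\]
In particular $n(z_R,U)=k$. The induction hypothesis applies to $z_R$ and this sphere, and gives
\begin{equation}\label{far}
X\supset\cl{z_RU}\supset z_R\,V_R\,u_{v_R}Au_{v_R}^{-1}.
\end{equation}

\smallskip\noindent\textbf{Step 3: Enlarge $V$.}
Let $R\to\infty$ along a sequence for which $z_R\to z\in X\cap K_r$, $V_R\to V_\infty$ and $v_R/|v_R|\to\omega$. Then $U\subset V_\infty$, $\dim V_\infty=k$ and $\omega\perp V_\infty$. Given $c\in\R$, put $s=1-c/|v_R|$. The map
\[u_{v_R}a_su_{v_R}^{-1}:\ w\mapsto sw+c\,v_R/|v_R|\]
converges to $u_{c\omega}$. By \eqref{far}, $X$ contains the orbit of $z$ under $V_\infty\oplus\R\omega$. This contradicts the maximality of $k$. \qed

\subsection*{Proof of Theorem \ref{main}(2)}
This follows from Theorem \ref{explicit} and Proposition \ref{closed}, since $\mathcal L_W\subset\mathcal L_U$ when $U\subset W$. \qed

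\subsection*{Proof of Theorem \ref{main}(1)}
Let $x=[g]\in\RF\cdot H(U)$. The sphere $\Sigma=g\cl U$ meets $\Lambda$ in at least two points. By Lemma \ref{uncount} and Corollary \ref{count}, there is $\xi\in\Sigma\cap\Lambda$ such that every periodic sphere through $\xi$ contains $\Sigma$. Replacing $g$ by an element of $gH(U)$, we may assume that $g(\infty)=\xi$.

Every periodic sphere $U$-parallel to $g$ passes through $\xi$, and hence contains $g(0)$. So Theorem \ref{explicit} applies with $v=0$. It gives $\cl{xU}=xL\cap\RFP$ for a closed orbit $xL$ with $L\in\mathcal L_U$. Since $H(U)\subset L$,
\[\cl{xH(U)}\supset(xL\cap\RFP)H(U)=xL\cap F_{H(U)}.\]
The set $F_{H(U)}=\{y:\Lambda_y\cap\cl U\ne\emptyset\}$ is closed. So the right side is a closed set containing $xH(U)$, and equality holds. \qed

\section{Topological equidistribution}\label{s:eq}

We prove Theorem \ref{main}(3). Write
\[L_i=u_{v_i}H(W_i)C_iu_{v_i}^{-1},\qquad U\subset W_i,\quad v_i\in W_i^\perp,\]
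and fix a line $U_0\subset U$. The group $\SO(W_i)$ lies in $L_i$ and preserves $\RF$. By Corollary \ref{line}, we can choose $z_i=[g_i]\in x_iL_i\cap\RF$ so that every periodic sphere $U_0$-parallel to $g_i$ is $W_i$-parallel to $g_i$.

\begin{lemma}\label{inside}
If $S=g_i(\cl{v+W})$ is periodic and $U_0\subset W$, then $U\subset W$ and $L_i\subset u_vH'(W)u_v^{-1}$.
\end{lemma}

\begin{proof}
We first check that $S_i=g_i(\cl{v_i+W_i})$ is periodic. The orbit $z_iL_i$ is closed, and $L_i$ is cocompact in the stabilizer of $\cl{v_i+W_i}$. So $\Gamma S_i$ is closed in the space of spheres. A countable closed orbit is discrete, by Baire's theorem. The spheres whose hulls meet a given compact set form a compact family, so local finiteness follows. Finally, $\Gamma_i=\Gamma\cap g_iL_ig_i^{-1}$ is non-trivial and preserves $S_i$, so $\#(S_i\cap\Lambda)\ge2$.

By the choice of $g_i$, we have $U\subset W_i\subset W$. Both $S$ and $S_i$ contain $g_i(\infty)\in\Lambda$. By Lemma \ref{common} they have another common point. So $v_i+W_i$ meets $v+W$, and hence $S_i\subset S$.

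Only finitely many translates of $S$ contain $S_i$, and $\Gamma_i$ permutes them. So a finite index subgroup of $\Gamma_i$ preserves $S$. This subgroup is Zariski dense in the connected group $g_iL_ig_i^{-1}$, which therefore preserves $S$ as well.
\end{proof}

\begin{lemma}\label{escape}
Let $S\ne\Sph^{d-1}$ be periodic and $R>0$. For all large $i$, there is no $S'\in\Gamma S$ with $f_{g_i,S'}\le R$ on all of $U_0$.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence and changing the representatives $g_i$, \eqref{const} gives $S=g_i(\cl{w_i+E_i})$ for subspaces $E_i\supset U_0$ and vectors $w_i$ with $|w_i|^2\le R$. By Lemma \ref{inside}, $U\subset E_i$ and
\[x_iL_i=z_iL_i\subset[g_iu_{w_i}]H'(E_i)u_{w_i}^{-1}.\]
Fix a subspace $W\supset U$ with $\dim W=\dim S$, and choose $m_i\in\SO(U^\perp)$ with $m_iW=E_i$. All the elements $g_iu_{w_i}m_i$ map $\cl W$ to $S$. Along a subsequence they lie in one coset $g_0H'(W)$, where we take $g_0$ to be one of them.

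Put $y_0=[g_0]\in\RFP$ and $L_0=L(g_0,W)$. By Proposition \ref{closed}, $y_0L_0$ is a closed orbit with $L_0\in\mathcal L_U$, and $L_0\ne G$. Since $H'(W)\subset L_0\SO(U^\perp)$,
\[x_iL_i\subset y_0H'(W)m_i^{-1}u_{w_i}^{-1}\subset y_0L_0D,\qquad D=\SO(U^\perp)\{u_t:|t|^2\le R\}.\]
The set $D\subset\mathrm N(U)$ is compact, so this contradicts the hypothesis of (3).
\end{proof}

\subsection*{Proof of Theorem \ref{main}(3)}
We apply Section \ref{s:avoid} to the line $U_0$. Let $\mathscr S$ be the collection of periodic spheres other than $\Sph^{d-1}$, and enumerate $\mathscr S\times\mathbb N$ as $(S^j,R^j)$, $j\ge1$. For each $j$, Lemma \ref{escape} holds for $(S^j,R^j)$ from some index $i_j$ on. If $i\ge i_j$, then $z_i\notin\cO(S^j,R^j,\lambda)$ for all large $\lambda$, by Lemma \ref{limit} applied to a constant sequence. Choose $\lambda_i$ so that this holds for all $j\le i$ with $i_j\le i$.

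The points $z_i\in K_0$ and the numbers $\lambda_i$ satisfy the hypothesis of Theorem \ref{avoid}. Along a subsequence we obtain $t_i\in U_0$ such that $z_iu_{t_i}$ converges to a point $z\in\RF$ with $n(z,U_0)=d-1$. By Theorem \ref{explicit}, $zU_0$ is dense in $\RFP$.

A non-empty open subset of $\RFP$ thus contains $zu_t$ for some $t\in U_0$. For all large $i$ in the subsequence, it contains the point $z_iu_{t_i+t}$ of $x_iL_i$. The hypothesis of (3) passes to subsequences, so the open set cannot miss infinitely many of the orbits $x_iL_i$. \qed

\end{document}
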